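\documentclass[10pt]{article}
\usepackage{amsmath,cite}
\usepackage[margin=2.6cm]{geometry}

\begin{document}
\title{Leading--twist resummation of the $\cos 2\phi$ correlation\\ in Mueller--Navelet jets and DIS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Collinearly improved BFKL kernels retain a pair of poles at conformal spin two, the component which controls $\langle\cos2\phi\rangle$. We trace these poles to the evolution of linearly polarized gluons and resum them to all orders. This yields a new improved kernel, the leading small--$x$ term of the gluon transversity splitting function at every loop order, and closed expressions with running coupling for the $\cos 2\phi$ correlation between widely separated scales. If the linear BFKL equation holds beyond next--to--leading order, as expected in the planar limit, the first subleading terms are also fixed at all orders, up to one three--loop constant.
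\end{abstract}

\section{BFKL cross sections at conformal spin two}

We extend the collinear resummation which Sabio Vera and Schwennsen~\cite{SVS,SVSlong}, building on~\cite{Salam}, constructed for the azimuthal correlations of Mueller--Navelet jets~\cite{MN} and of forward jets in Deep Inelastic Scattering (DIS). They improved the next--to--leading order (NLO) Balitsky--Fadin--Kuraev--Lipatov (BFKL) kernel~\cite{NLO,KL} at its poles $\gamma=-n/2$ and $1+n/2$, where $n$ is the conformal spin. For $n=2$, however, the dominant poles lie at $\gamma=0$ and $1$. These were noticed and deliberately left unresummed in~\cite{SVSlong,MR}. Later work added NLO jet vertices and optimized scales~\cite{fullNLL}, and resummed anticollinear logarithms~\cite{KLNS}. We know of no resummation of these two poles.

We write $a=\alpha_sN_c/\pi$ in the $\overline{\rm MS}$ scheme, so that $da/d\ln\mu^2=-ba^2+\dots$, and define
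\begin{equation}
b=\frac{11N_c-2n_f}{12N_c},\qquad
c=\frac{1}{24}\Big(1+\frac{n_f}{N_c^3}\Big),\qquad
{\cal S}=\frac{1+5b}{3}-\frac{\zeta_2}{2}.
\end{equation}
With leading order (LO) vertices, two jets at rapidity distance $Y$ are produced with the partonic cross section
\begin{equation}
\frac{d\hat\sigma}{d^2\vec q_1\,d^2\vec q_2}=\frac{\pi^2a^2}{2q_1^2q_2^2}\sum_{n=-\infty}^{\infty}e^{in\phi}f_{|n|}(q_1,q_2,Y),
\end{equation}
where $\phi=0$ for back--to--back jets and $f_n$ are the harmonics of the gluon Green's function. For the energy scale $q_1q_2$, the kernel multiplies $(q^2)^{\gamma-1}e^{in\theta}$ by~\cite{KL}
\begin{equation}
a(q^2)\,\chi_0+a^2\Big(\chi_1-\frac b2\,\partial_\gamma\chi_0\Big),\qquad
\chi_0=2\psi(1)-\psi\Big(\gamma+\frac n2\Big)-\psi\Big(1-\gamma+\frac n2\Big).
\label{action}
\end{equation}
For $n=2$, with the signs of~\cite{SVSlong,MR},
\begin{align}
\chi_1={}&{\cal S}\chi_0+\frac32\zeta_3-\frac b2\chi_0^2
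+\frac{\psi''(1+\gamma)+\psi''(2-\gamma)}{4}-\frac{\Phi(\gamma)+\Phi(1-\gamma)}{2}\nonumber\\
&+\frac{3c\,\pi^2\gamma(1-\gamma)\cos\pi\gamma}{(1-4\gamma^2)(3-2\gamma)\sin^2\pi\gamma},\label{chi1}\\
\Phi(\gamma)={}&\sum_{m\ge1}\frac{1}{m+\gamma}\Big\{(-1)^{m+1}\Big(s_m+\frac{p_m}{m+\gamma}\Big)-\eta_m-\eta_{m+2}\Big\}.
\end{align}
Here $p_m=\frac1m+\frac1{m+1}$, $s_m=\frac1{m^2}+\frac1{(m+1)^2}$ and $\eta_m=\sum_{j\ge0}(-1)^j/(m+j)^2$.

We need the expansion at $\gamma=0$. The last term of Eq.~(\ref{chi1}) is $c/\gamma-c/3+O(\gamma)$. The identities $\eta_m+\eta_{m+1}=1/m^2$ and $p_ms_m=m^{-3}+(m+1)^{-3}+m^{-2}-(m+1)^{-2}$ give
\begin{align}
\Phi(0)+\Phi(1)&=2\sum_m(-1)^{m+1}p_ms_m-\sum_mp_ms_m+2\sum_mp_m\eta_{m+1}\nonumber\\
&=2\zeta_2-2\zeta_3+(2\zeta_3-\zeta_2)=\zeta_2 ,
\end{align}
and therefore
\begin{equation}
\chi_0=-1-\gamma+O(\gamma^2),\qquad
\chi_1=\frac c\gamma+\frac{\zeta_3}{2}+\frac{1-13b-2c}{6}+O(\gamma).
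\label{laurent}
\end{equation}

A pole at $\gamma=0$ has twist two. The only twist--two operators with two units of helicity flip are those of gluon transversity, or linear polarization, and they do not mix with quarks~\cite{JM}. Their splitting function $P_T=aP_1+a^2P_2+\dots$ has $P_1=x/(1-x)_++b\,\delta(1-x)$ and~\cite{Vogelsang}
\begin{align}
P_2={}&\Big[{\cal S}+\frac14\ln^2x-\ln x\ln(1-x)\Big]\frac{x}{(1-x)_+}-\frac{x\,S_2(x)}{2(1+x)}+c\,\frac{1-x^3}{x}\nonumber\\
&+\Big[\frac23+\frac34\zeta_3-\frac{n_f}{6N_c}-\frac{C_Fn_f}{8N_c^2}\Big]\delta(1-x),
\label{P2}
\end{align}
with $S_2(x)=\int_{x/(1+x)}^{1/(1+x)}\frac{d\xi}{\xi}\ln\frac{1-\xi}{\xi}$. The logarithmic terms in the first bracket integrate to $\frac32-\zeta_2-\frac12\zeta_3$, and the $S_2$ term to $\frac12-\frac12\zeta_2+\frac14\zeta_3$. The anomalous dimension $\gamma_T(\omega)=\int_0^1dx\,x^\omega P_T$ is thus
\begin{align}
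\gamma_T&=a\,[\,b-H(\omega)\,]+a^2\Big[\frac c\omega+g+O(\omega)\Big]+O(a^3),\label{gT2}\\
g&=\frac{29}{36}-\zeta_2+\frac{\zeta_3}{2}+\frac{n_f}{9N_c}-\frac{C_Fn_f}{8N_c^2}-\frac c3,\nonumber
\end{align}
where $H(\omega)=\psi(2+\omega)-\psi(1)=1+(\zeta_2-1)\omega+\dots$

Ermolaev, Kirschner and Szymanowski~\cite{EKS} anticipated that the $n=2$ pomeron would leave a pole at $\omega=0$ in $\gamma_T$, starting at two loops. Equations~(\ref{laurent}) and~(\ref{gT2}), which come from independent calculations, show that the two poles have the same residue. We now derive the relation behind this equality.

\section{Collinear poles to all orders}

Our method adapts the duality between collinear and BFKL evolution known for $n=0$~\cite{duality}. In that channel it has also been formulated as a recombination of Regge trajectories~\cite{detectors}.

Consider DIS with a forward jet of transverse momentum $k$ and fixed momentum fraction $x_{\rm FJ}$. Set $Y=\ln(x_{\rm FJ}/x_{\rm Bj})$ and $L=\ln(Q^2/k^2)$, and take the parton densities at the scale $k$. Let $W(Y,L)$ be the dimensionless structure function, per unit $\ln k^2$, which multiplies $\cos2\phi$. At large $Y$ its Born term is given by the helicity--flip photon impact factor~\cite{EKS,BDW},
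\begin{equation}
W_B\propto a^2\int_0^1d\xi\int_0^1d\tau\,\frac{\xi(1-\xi)\,\tau(1-\tau)}{\xi(1-\xi)+\tau(1-\tau)e^{-L}}
\;\longrightarrow\;\frac{a^2}{6}\qquad(L\to\infty).
\label{born}
\end{equation}

To handle the running of the coupling we use a standard device~\cite{critical}. In $4+2\epsilon$ dimensions $da/d\ln\mu^2=\epsilon a-ba^2+\dots$, which vanishes for $\epsilon=ba+O(a^2)$. The $\overline{\rm MS}$ function $\gamma_T$ does not depend on $\epsilon$, so we may compute it at this fixed point. There we define
\begin{equation}
M(\omega,z)=a^{-2}\int dY\,dL\;e^{-\omega Y-zL}\,W(Y,L).
\end{equation}
The energy scale is now $Q^2$, which means that $z=\gamma+\omega/2$. All functions are understood as power series in $a$. As usual in duality arguments, the collinear and high--energy expansions are taken to commute at fixed order. Each coefficient of $M$ is then a Laurent series in $\omega$ and $z$ with poles of finite order. Terms of $W$ below order $a^2$ are power suppressed in both limits and can be dropped.

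Our two inputs are the factorization formulae
\begin{align}
M&=\frac{N(\omega)}{z-\gamma_T(\omega)}+\text{terms regular at }z=0,\label{coll}\\
M&=\frac{I(z)}{\omega-X(z)}+\text{terms regular at }\omega=0.\label{regge}
\end{align}
Equation~(\ref{coll}) is collinear factorization in the target fragmentation region~\cite{fracture}, where the $\cos2\phi$ term selects linearly polarized gluons~\cite{NEC}. Equation~(\ref{regge}) is high--energy factorization, with $I$ the product of impact factors and $X$ the $n=2$ eigenvalue. It is established for any $N_c$ at next--to--leading logarithmic (NLL) accuracy~\cite{NLLfact}. Beyond NLL it is the expected form in the planar limit~\cite{planar}, while at finite $N_c$ further reggeized gluons can be exchanged. We therefore begin with what follows from NLL accuracy alone.

By Eqs.~(\ref{born}) and~(\ref{coll}), $I=I_0+aI_1+\dots$ has the leading singularities $I_0\simeq m_0/z$, with $m_0\neq0$, and $I_1\simeq m_1/z^2$. In $X=a\chi_0+a^2X_1+\dots$ we have $X_1\simeq c/z$, because $X_1$ differs from $\chi_1$ only by regular terms, listed below. Counting $\omega\sim a$,
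\begin{equation}
M=\frac{I_0+aI_1}{\omega-a\chi_0}+\frac{a^2I_0X_1}{(\omega-a\chi_0)^2}+M_B^{\rm reg}+O(a),
\end{equation}
where the Born remainder $M_B^{\rm reg}$ is regular in $\omega$ and has at most a simple pole in $z$. According to Eq.~(\ref{coll}), the coefficients of $1/z$ and $1/z^2$ are $N$ and $N\gamma_T$. Up to relative corrections of order $a$ we read off
\begin{equation}
N=\frac{m_0}{\omega+a},\qquad N\gamma_T=\frac{a\,m_1}{\omega+a}+\frac{c\,a^2m_0}{(\omega+a)^2}.
\label{norm}
\end{equation}
The one--loop anomalous dimension fixes $m_1/m_0=b-1$. Hence, at fixed $a/\omega$,
\begin{equation}
\gamma_T=a\,(b-1)+\frac{c\,a^2}{\omega+a}+O(a^2).
\label{tower1}
\end{equation}
The most singular term of the splitting function at $\ell\ge2$ loops is therefore
\begin{equation}
P_\ell(x)\simeq\frac cx\,\frac{\ln^{\ell-2}x}{(\ell-2)!}.
\label{Pl}
\end{equation}
For $\ell=2$ this reproduces the $1/x$ term of Eq.~(\ref{P2}), with its full color dependence. For $\ell\geq3$ it is a prediction.

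In the rest of this section we assume Eq.~(\ref{regge}) at all orders. We claim that $z=\gamma_T(\omega)$ and $\omega=X(z)$ then solve a single equation,
\begin{equation}
E(\omega,z)\equiv[z-u(\omega)]\,[\omega-v(z)]-R=0,
\label{curve}
\end{equation}
where $u$, $v$ and $R$ vanish at $a=0$, $u$ and $v$ have no poles at the origin at any order, and $R$ depends only on $a$.

To prove this, take any such $u,v,R$ and define $\tilde\gamma(\omega)$ and $\tilde X(z)$ by iterating
\begin{equation}
\tilde\gamma=u(\omega)+\frac{R}{\omega-v(\tilde\gamma)},\qquad
\tilde X=v(z)+\frac{R}{z-u(\tilde X)}.
\label{iterate}
\end{equation}
Their coefficients at order $a^j$ are $u_j+R_j/\omega$ and $v_j+R_j/z$, plus terms built from lower orders. We can therefore choose $u_j,R_j,v_j$ recursively so that $\gamma_T-\tilde\gamma$ contains only poles of order two or higher, and $X-\tilde X$ contains only poles. Suppose that these differences do not both vanish. Let $a^jd(\omega)$ and $a^je(z)$ be their terms at the first order where one of them is nonzero.

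Since $E(\omega,\tilde\gamma)=0$, we have $E=U\,(z-\tilde\gamma)$, where the divided difference $U=\omega+O(a)$ has no negative powers of $z$. Thus
\begin{equation}
EM=U\,(z-\gamma_T)M+U\,(\gamma_T-\tilde\gamma)M .
\end{equation}
The first term has no negative powers of $z$, by Eq.~(\ref{coll}). In the second we insert $M=m(\omega,z)/(\omega z)+O(a)$, where $m$ is regular and $m(0,0)=m_0$. This gives the part of $EM$ at order $a^j$ which is singular in both variables. The same part can be computed from $E=V\,(\omega-\tilde X)$, where $V=z+O(a)$ has no negative powers of $\omega$, using Eq.~(\ref{regge}). Equating the two results,
\begin{equation}
\frac1z\,\big[d(\omega)\,m(\omega,0)\big]_-=\frac1\omega\,\big[e(z)\,m(0,z)\big]_- ,
\end{equation}
where $[\dots]_-$ denotes the pole part. The right side has at most a simple pole in $\omega$. As $m_0\ne0$ and $d$ has only higher poles, $d=0$. The right side then vanishes, so $e=0$ as well. This contradiction proves Eq.~(\ref{curve}).

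We now determine its ingredients. The one--loop term of Eq.~(\ref{gT2}) has no pole, so $R_1=0$. Then $R_2$ is the two--loop residue of both $\gamma_T$ and $X$, which explains their equality. We obtain
\begin{equation}
R=c\,a^2+r\,a^3+\dots,\qquad u=a\,[b-H(\omega)]+a^2[g+O(\omega)]+\dots,
\end{equation}
where $r$ is the coefficient of the non--logarithmic $1/x$ term in $P_3$.

For $v$ we need the LO kernel at order $\epsilon$~\cite{CH,CC,KS}. We let it act on $(q^2)^{\gamma-1-\epsilon}$ times a spherical harmonic of degree $n$. The massless one--loop integral with a traceless numerator, together with the gluon trajectory, gives
\begin{align}
\chi_0^{(\epsilon)}&=e^{\epsilon\psi(1)}\Gamma(\epsilon)\left[\frac{\Gamma(\gamma+\frac n2)\,\Gamma(1-\gamma+\frac n2)}{\Gamma(\gamma+\frac n2+\epsilon)\,\Gamma(1-\gamma+\frac n2+\epsilon)}-\frac{\Gamma(1+\epsilon)\Gamma(1-\epsilon)}{\Gamma(1+2\epsilon)}\right]\nonumber\\
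&=\chi_0+\frac\epsilon2\Big[\chi_0^2-\psi'\Big(\gamma+\frac n2\Big)-\psi'\Big(1-\gamma+\frac n2\Big)+2\zeta_2\Big]+O(\epsilon^2).
\end{align}
The difference $X_1-\chi_1$ consists of three regular terms. At $n=2$ and $z=0$, the $O(\epsilon)$ term with $\epsilon=ba$ contributes $b$. The derivative term in Eq.~(\ref{action}) contributes $b/2$. The change of energy scale, $-\frac12\chi_0\partial_\gamma\chi_0$, contributes $-1/2$. Adding these to Eq.~(\ref{laurent}),
\begin{equation}
v=a\chi_0(z)+a^2\Big[\frac{\zeta_3}2-\frac{1+2b+c}{3}+O(z)\Big]+\dots
\end{equation}

For $\omega\sim a$, Eq.~(\ref{tower1}) now gives $v(\gamma_T)=-a+\kappa a^2-ca^3/(\omega+a)+O(a^3)$, where
\begin{equation}
\kappa=\frac{\zeta_3}{2}+\frac{2-5b-c}{3}.
\end{equation}
Substituting in Eq.~(\ref{iterate}), we gain one logarithmic order:
\begin{equation}
\gamma_T=u(\omega)+\frac{ca^2+ra^3}{\omega+a}+\frac{c\,\kappa\,a^4}{(\omega+a)^2}-\frac{c^2a^5}{(\omega+a)^3}+O(a^3).
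\label{tower2}
\end{equation}
Equivalently, at fixed $a\ln x$,
\begin{equation}
xP_T=a^2x^{a}\Big[c+ra-c\,\kappa\,a^2\ln x-\frac12c^2a^3\ln^2x+O(a^2)\Big].
\end{equation}
For instance, $xP_3\simeq c\ln x+r$ and $xP_4=\frac c2\ln^2x+(r-c\kappa)\ln x+O(1)$.

The kernel follows in the same way. For $z\sim a$ and $\hat z=z+(1-b)a$, the first iteration gives $X=-a+ca^2/\hat z+O(a^2)$. The second gives
\begin{equation}
X=v(z)+\frac{ca^2+ra^3}{\hat z}+\frac{c\,(g+\zeta_2-1)\,a^4}{\hat z^2}-\frac{c^2(\zeta_2-1)\,a^5}{\hat z^3}+O(a^3).
\label{poles}
\end{equation}
Expanded in $a$, this contains the two highest poles at $z=0$ at every loop order. We return to the symmetric energy scale by solving $\omega=X(\gamma+\omega/2)$. At order $a^3$ this adds $\frac12\partial_\gamma(\chi_0X_1)=c/(2\gamma^2)+O(1)$ and regular terms. The complete singular part of the three--loop eigenvalue at the fixed point is then
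\begin{equation}
\chi_2(n=2,\gamma)=\frac{c\,(b-\frac12)}{\gamma^2}+\frac r\gamma+O(1).
\end{equation}
We have not computed $r$. One three--loop calculation, of either $P_T$ or the kernel, would fix the subleading series in both Eqs.~(\ref{tower2}) and~(\ref{poles}).

\section{Improved kernel for Mueller--Navelet jets}

From here on we work in four dimensions and use only Eqs.~(\ref{norm}) and~(\ref{tower1}), so that NLL factorization suffices. The prescription of~\cite{SVS,SVSlong} is $\omega=\Omega_n(\gamma,\omega)$, with
\begin{align}
\Omega_n={}&a(1+{\cal A}_na)\Big[2\psi(1)-\psi\Big(\gamma+\frac{n+\omega}{2}+{\cal B}_na\Big)-\psi\Big(1-\gamma+\frac{n+\omega}{2}+{\cal B}_na\Big)\Big]\nonumber\\
&+a^2\Big\{\chi_1-{\cal A}_n\chi_0+\Big[\psi'\Big(\gamma+\frac n2\Big)+\psi'\Big(1-\gamma+\frac n2\Big)\Big]\Big(\frac{\chi_0}{2}+{\cal B}_n\Big)\Big\}
\end{align}
and $a=a(q_1q_2)$. The values of the constants ${\cal A}_n$ and ${\cal B}_n$ play no role here. We keep the jet momenta fixed, and so omit the term $\propto b\chi_0/[\gamma(1-\gamma)]$ which arises from integrating them above cuts. Our improved equation is
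\begin{equation}
\omega=\Omega_n(\gamma,\omega)+\delta_{n2}\,c\,a^2\left[\frac{1}{\gamma+\frac\omega2+aH(\omega)}-\frac1\gamma+(\gamma\to1-\gamma)\right].
\label{new}
\end{equation}
Since $\omega=O(a)$, the added term starts at order $a^3$ and the NLO kernel is unchanged. The fixed poles of $\Omega_2$ at $\gamma=0,1$ cancel. For $\gamma\sim a$ the equation becomes $(\omega+a)(\gamma+\frac\omega2+a)=ca^2$, with solution
\begin{equation}
\omega=-\gamma-\frac{3a}{2}+\sqrt{\Big(\gamma+\frac a2\Big)^2+2ca^2}+O(a^2).
\end{equation}
At $\gamma=0$, where $\Omega_2$ diverges, this is $\omega\simeq-0.91a$ for $N_c=3$ and $n_f=4$. No other nonzero conformal spin needs such a term. Twist--two operators cannot carry $n>2$, and the one with $n=1$ is chiral odd and decouples for massless quarks. As in any collinear improvement, regular terms beyond NLO remain a matter of choice.

We next verify that Eq.~(\ref{new}) has the correct collinear limit when the coupling runs. In momentum space the shifted poles correspond to
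\begin{equation}
K_T(\vec q,\vec q\,')=\frac{2c}{\pi}\,\frac{\cos2(\theta-\theta')}{q_>^2}\;a(q^2)\,a(q'^2)\left(\frac{q_<}{q_>}\right)^{\omega}\left[\frac{a(q_>^2)}{a(q_<^2)}\right]^{H(\omega)/b},
\label{KT}
\end{equation}
where $q_>$ and $q_<$ are the larger and the smaller momentum. The last factor equals $\exp(-H\int a\,dt)$ with $t=\ln q^2$, so at frozen coupling we recover Eq.~(\ref{new}).

Let $F(t_1)$ be the $\omega$--space Green's function for $n=2$ multiplied by $\pi q_1^2(q_1/q_2)^\omega$. Apart from the region $q'<q$ of $K_T$, the kernel is regular at $\gamma=0$ and therefore of short range in $t$. For $\omega\sim a$ and $t_1-t_2\sim1/a$, this regular part acts as multiplication by $a\chi_0(0)=-a(t)$, with relative corrections of order $a$. The BFKL equation reduces to
\begin{equation}
[\omega+a(t)]\,F(t)=\delta(t-t_2)+c\,a(t)^2h(t),\qquad
h(t)=\int^t dt'\left[\frac{a(t)}{a(t')}\right]^{H/b-1}F(t').
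\label{Fh}
\end{equation}
Differentiating $h$ and eliminating $F$ for $t>t_2$, we find
\begin{equation}
\frac{dh}{dt}=\Big[a\,(b-H)+\frac{ca^2}{\omega+a}\Big]h .
\end{equation}
This is transversity evolution with the resummed anomalous dimension~(\ref{tower1}), as required. The unresummed kernel misses the term $-aH$, which is of the same order as the others.

With $a_i=a(q_i^2)$ and $dt=-da/(ba^2)$, the evolution factor at this accuracy is
\begin{equation}
\exp\int_{t_2}^{t_1}\gamma_T\,dt=\left(\frac{a_1}{a_2}\right)^{1/b-1}\left(\frac{\omega+a_2}{\omega+a_1}\right)^{c/b}.
\label{evol}
\end{equation}
Equation~(\ref{Fh}) supplies $h(t_2^+)=1/(\omega+a_2)$ and $F(t_1)=ca_1^2h(t_1)/(\omega+a_1)$. We invert the transform in $\omega$ using
\begin{equation}
\int_0^\infty dy\,e^{-py}\,y^{\beta-1}\,{}_1F_1(\alpha;\beta;wy)=\Gamma(\beta)\,p^{\alpha-\beta}(p-w)^{-\alpha},
\label{laplace}
\end{equation}
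with $p=\omega+a_2$ and $w=a_2-a_1$. The leading power of the Green's function for $q_1\gg q_2$ is
\begin{equation}
f_2=\frac{c\,a_1a_2}{\pi q_1^2}\left(\frac{a_1}{a_2}\right)^{1/b}y\,e^{-a_2y}\;{}_1F_1\Big(1+\frac cb;\,2;\,(a_2-a_1)y\Big),\qquad y=Y-\ln\frac{q_1}{q_2}.
\label{MNresult}
\end{equation}

These results delimit the perturbative stability of $\langle\cos2\phi\rangle/\langle\cos\phi\rangle$ found in~\cite{SVS}. For comparable momenta the new term is small. It moves the $n=2$ intercept by $-8(2\ln2-1)\,ca^3\simeq-0.15\,a^3$, which supports that finding. The stability is not uniform in $q_1/q_2$, however. One LO emission gives $\pi q_1^2f_n\simeq aY(q_2/q_1)^n$, whereas the twist--two pole adds $ca^2Y$ for $n=2$. At first order in $Y$, keeping the lowest order in $a$ for each power,
\begin{equation}
\frac{\langle\cos2\phi\rangle}{\langle\cos\phi\rangle}\simeq\frac{q_2}{q_1}+c\,a\,\frac{q_1}{q_2}.
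\end{equation}
The second term dominates for $q_1/q_2>(ca)^{-1/2}$, which is about 12 at $a=0.15$. Equation~(\ref{MNresult}) resums the logarithms of the $n=2$ harmonic in this regime. Like the predictions of~\cite{SVS}, these statements refer to LO jet vertices.

\section{Forward jets in DIS}

For forward jets with $Q^2\gg k^2\gg\Lambda_{\rm QCD}^2$ we can obtain the physical structure function, with no choice of improved kernel or of vertices. Collinear factorization gives
\begin{equation}
\int dY\,e^{-\omega Y}\,W=C(\omega,a_Q)\;\exp\Big(\int_{\ln k^2}^{\ln Q^2}\gamma_T\,dt\Big)\;D(\omega,a_k),
\label{DISfact}
\end{equation}
where $a_Q=a(Q^2)$ and $a_k=a(k^2)$. For $\omega\sim a$ the leading terms have the form $C=a_QC_0(a_Q/\omega)$ and $D=(a_k/\omega)D_0(a_k/\omega)$. Equation~(\ref{norm}) fixes only their product at equal couplings.

To separate them, consider the leading logarithms of energy at small fixed $\epsilon$, where $a_Q=a_k(Q^2/k^2)^\epsilon$ varies independently of $a_k$. The exponent in Eq.~(\ref{DISfact}) is then subleading, by Eq.~(\ref{tower1}). On the BFKL side, the LO kernel for $n=2$ is regular for $-1<{\rm Re}\,\gamma<2$. The integral over the gluon momentum $q$ entering the photon impact factor therefore converges as a power for $q\gg k$. At leading power we may replace the impact factor by its limit for $q\ll Q$, which depends on $Q$ only through one overall factor $a_Q$. Hence $C_0$ is a constant, and Eq.~(\ref{norm}) gives $D\propto a_k/(\omega+a_k)$.

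Inserting Eq.~(\ref{evol}) and using Eq.~(\ref{laplace}) with $\beta=1$, we arrive at
\begin{equation}
W=W_B\left(\frac{a_Q}{a_k}\right)^{1/b}e^{-a_kY}\;{}_1F_1\Big(\frac cb;\,1;\,(a_k-a_Q)Y\Big),
\label{DISresult}
\end{equation}
where the Born term~(\ref{born}) is evaluated with $a_k^2$. This sums all terms $(aY)^i(aL)^j$ in the numerator of $\langle\cos2\phi\rangle$, for any $N_c$. The corrections are of relative order $a$ at fixed $aY$ and $aL$, or are power suppressed. For frozen coupling it becomes $W_B\,e^{-a(Y+L)}I_0(2a\sqrt{cYL})$, where $I_0$ now denotes the modified Bessel function.

One--loop collinear evolution alone gives the power of $a_Q/a_k$, and LO BFKL evolution alone gives $e^{-a_kY}$. Even a complete NLL BFKL calculation, with both impact factors at NLO, determines only the terms with $j\le1$. Equation~(\ref{DISresult}) determines them for all $j$. Its hypergeometric factor exceeds one, so the mixing with linearly polarized gluons slows the decay of the $\cos2\phi$ term with rapidity. The effect is moderate, since $c/b=31/450$ for four flavors. The HERA forward--jet selections with $k^2\sim Q^2$ lie outside the domain of this formula, and for them the kernel~(\ref{new}) applies.

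\end{document}
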